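\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Real-analytic extension of convex functions from the boundary of a convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the possibly infinite-valued functions on the boundary of an arbitrary open convex subset of $\R^d$ that have a lower semicontinuous convex extension which is finite in the interior. The extension can always be taken real-analytic, with positive definite Hessian unless the data are affine on a line. For a half-space we give an explicit real-analytic extension that decreases away from the boundary, valid in every separable Banach space. For a slab, two convex functions can be interpolated exactly when their recession functions agree. This answers two questions of Ball and Horner. An application to polyconvex free-energy densities is given.
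\end{abstract}

\noindent{\bf Keywords} convex extension, real-analytic, recession function, polyconvex

\section{Introduction}

In this paper we determine the possible boundary values of a convex function on an open convex set, and prove that all of them are attained by real-analytic convex functions.

Let $\om$ be a nonempty open convex subset of a real Banach space, other than the whole space, and let $\Phi:\partial\om\to(-\infty,\infty]$ be proper, that is $\dom\Phi:=\{\Phi<\infty\}\neq\emptyset$. By an \emph{extension} of $\Phi$ we mean a lower semicontinuous convex function $\varphi:\bom\to(-\infty,\infty]$ that is finite on $\om$ and equals $\Phi$ on $\partial\om$. Every extension tends to $\Phi$ along segments from $\om$, and is continuous at each boundary point at which $\Phi$ is continuous (Lemma \ref{boundary}). A \emph{line} is always a whole straight line, and affine functions are finite-valued. We write $\rho(z)=\dist(z,\partial\om)$, and define the asymptotic function of $\Phi$ by
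\[
\Phi_\infty(v)=\inf\Big\{\liminf_{j\to\infty}t_j\Phi(p_j):\ p_j\in\partial\om,\ t_j\to0+,\ t_jp_j\to v\Big\}\in[-\infty,\infty].
\]

\begin{theorem}\label{main}
Let $\om\subsetneq\R^d$ be nonempty, open and convex, and let $\Phi:\partial\om\to(-\infty,\infty]$ be proper. The following are equivalent.

$(a)$ $\Phi$ has an extension.

$(b)$ $\Phi$ is lower semicontinuous, is convex on each segment contained in $\partial\om$, and for all $p\in\dom\Phi$ and $v\in\R^d$ (including $v=0$)
\begin{equation}\label{ray}
\Phi(p+v)\leq\Phi(p)+\Phi_\infty(v)\quad\text{if }\ p+[0,\infty)v\subset\partial\om.
\end{equation}

$(c)$ $\Phi$ has an extension $\varphi$ that is real-analytic in $\om$.

\noindent Given any extension $\tilde\varphi$ and any $\ep>0$, we can choose $\varphi$ in $(c)$ so that both

$(i)$ $\tilde\varphi-\ep\min(1,\rho)\leq\varphi<\tilde\varphi$ in $\om$, and

$(ii)$ $D^2\varphi$ is positive definite throughout $\om$, provided $\Phi$ is not affine on any line contained in $\partial\om$.

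\noindent If $\Phi$ is affine on such a line then no extension is strictly convex in $\om$.
\end{theorem}

For a half-space more is true, and the dimension need not be finite.

\begin{theorem}\label{half}
Let $X$ be a separable real Banach space and let $\Phi:X\to(-\infty,\infty]$ be proper, lower semicontinuous and convex. Then $\Phi$ has an extension $\varphi=\varphi(x,y)$ to $[0,\infty)\times X$, with $\varphi(0,\cdot)=\Phi$, such that

$(i)$ $\varphi$ is real-analytic on $(0,\infty)\times X$,

$(ii)$ $\partial_x\varphi<0$ there, and $\varphi(x,y)\uparrow\Phi(y)$ as $x\downarrow0$ for each $y$,

$(iii)$ $D^2\varphi(x,y)[h,h]>0$ for all $x>0$, $y\in X$ and $h\neq0$, provided $\Phi$ is not affine on any line (otherwise no extension is strictly convex for $x>0$).

\noindent If $\Phi\geq0$ we can also arrange that the extension $\varphi+x$, which again satisfies $(i)$ and $(iii)$, is nonnegative.
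\end{theorem}

The recession function of a proper lower semicontinuous convex $F$ on $\R^n$ is given, for any $y_0\in\dom F$, by (see \cite[Theorem 8.5]{R})
\begin{equation}\label{rec}
\rec F(k)=\lim_{t\to\infty}\frac{F(y_0+tk)}{t}=\sup_{y\in\dom F}\big(F(y+k)-F(y)\big).
\end{equation}
Taking $\om$ to be a slab in Theorem \ref{main} gives the following.

\begin{corollary}\label{slab}
Let $\Phi_0,\Phi_1$ be proper lower semicontinuous convex functions on $\R^n$. There is a convex $\varphi:[0,1]\times\R^n\to(-\infty,\infty]$, finite for $0<x<1$, with
\[
\varphi(i,y)=\lim_{x\to i}\varphi(x,y)=\Phi_i(y)\qquad(i=0,1,\ y\in\R^n),
\]
if and only if $\rec\Phi_0=\rec\Phi_1$. In that case $\varphi$ can be chosen lower semicontinuous, and real-analytic for $0<x<1$.
\end{corollary}

These results strengthen the theorem of Ball and Horner \cite[Theorem 1]{BH}. For $X=\R^n$ they construct an extension to the half-space that is $C^\infty$ for $x>0$. It can be made nonnegative or continuous when $\Phi$ is, and strictly convex when $\Phi$ is strictly convex on $\dom\Phi$. They leave open how to obtain a smooth extension that is decreasing in $x$ \cite[Remark 2]{BH}, and which pairs can be interpolated across a slab \cite[Remark 4]{BH}. Theorem \ref{half} answers the first question and Corollary \ref{slab} the second.

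Our criterion for strict convexity covers, for example, $\Phi(y)=|y|$ on $\R$. Here an extension satisfying $(i)$--$(iii)$ of Theorem \ref{half} is
\[
\varphi(x,y)=x\ln\frac{1+e^{-1/x}+2\cosh(y/x)}{5},
\]
a finite version of \eqref{formula} below.

Apart from standard facts, the only result we quote is Azagra's uniform approximation theorem \cite{A}. Other related work, in particular \cite{AS,BL,NS}, is discussed in Remark \ref{earlier}. Section \ref{poly} returns to the problem in nonlinear elasticity that motivated \cite{BH}.

\section{Proofs of Theorems \ref{main} and \ref{half}}

We prove Theorem \ref{half} first, by an explicit formula. Monotonicity in $x$ then allows us to pass to other domains, by means of the first of the following elementary facts.
\begin{itemize}
\item[(F1)] If $G(x,z)$ is convex, and nonincreasing in the real variable $x$, and if $\delta$ is concave, then $G(\delta(z),z)$ is convex.
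\item[(F2)] If $u$ is convex on a convex set $C$, then its perspective $xu(q/x)$ is convex on $\{(x,q):x>0,\ q/x\in C\}$.
\item[(F3)] A convex function on $(0,\infty)$ that is bounded above is nonincreasing.
\end{itemize}
We begin with two essentially standard lemmas, valid in any Banach space. For the continuity assertion compare \cite[Section 3]{BL}.

\begin{lemma}\label{asym}
Let $F$ be a lower semicontinuous convex function with values in $(-\infty,\infty]$, and let $p\in\dom F$. If $t_j\to0+$ and $t_jp_j\to v$ then
\begin{equation}\label{asymineq}
F(p+v)\leq F(p)+\liminf_{j\to\infty}t_jF(p_j).
\end{equation}
If $F(q+sv)=F(q)+sc$ for some $q\in\dom F$ and all $s\in\R$, then $F(p+sv)=F(p)+sc$ for all $s\in\R$.
\end{lemma}

\begin{proof}
For \eqref{asymineq} let $j\to\infty$ in $F((1-t_j)p+t_jp_j)\leq(1-t_j)F(p)+t_jF(p_j)$. In the second assertion the choice $p_j=q+jsv$, $t_j=1/j$ gives $F(p+sv)\leq F(p)+sc$. Replacing $(p,s)$ by $(p+sv,-s)$ gives the reverse inequality.
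\end{proof}

\begin{lemma}\label{boundary}
Let $\varphi$ be an extension of $\Phi$.

$(i)$ $\lim_{t\to0+}\varphi((1-t)p+tz)=\varphi(p)$ for all $p\in\bom$, $z\in\om$.

$(ii)$ If $\Phi$ is continuous at $p\in\partial\om$, so is $\varphi$.

$(iii)$ $\varphi$ is affine on some line in $\om$ if and only if $\Phi$ is affine on some line in $\partial\om$.
\end{lemma}

\begin{proof}
In $(i)$ and $(ii)$ lower semicontinuity bounds the lower limit, and in $(i)$ convexity bounds the upper limit. For $(ii)$ we may suppose that $0\in\om$. The Minkowski functional $\gamma$ of $\om$ is continuous, with $\gamma(p)=1$. For $z\in\bom$ near $p$ we have $0<\gamma(z)\leq1$ and $z/\gamma(z)\in\partial\om$, so that
\[
\varphi(z)\leq\gamma(z)\Phi(z/\gamma(z))+(1-\gamma(z))\varphi(0)\to\Phi(p)\quad\text{as }z\to p.
\]

For $(iii)$ set $\varphi=\infty$ outside $\bom$, and suppose that $\varphi$ is affine on a line with direction $v$. By Lemma \ref{asym} it is affine on the parallel line through each point of $\dom\varphi$. The same lemma, applied to the indicator function of $\bom$, shows that $\bom$ is invariant under translations along $v$. Hence so are $\om$ and $\partial\om$. Both of these sets meet $\dom\varphi$, and $(iii)$ follows.
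\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
$\Phi$ is the supremum of its continuous affine minorants $\ell$. Thus the open sets $\{(y,c):c<\ell(y)\}$ cover the complement of its epigraph. Since $X\times\R$ is separable, countably many of them suffice, and so
\[
\Phi=\sup_{j\geq0}\ell_j,\qquad\ell_j(y)=\alpha_j+b_j(y),\quad\alpha_j\in\R,\ b_j\in X^*.
\]
Adding two minorants to the list, we may suppose that $\ell_1=\ell_0-1$, and that $\ell_0=0$ if $\Phi\geq0$. Put $N_j=|\alpha_j|+\|b_j\|$, $m_0=\frac12$, and $m_j=2^{-j-2}e^{-N_j^2}$ for $j\geq1$, so that $\sum_jm_j<1$. Define $\varphi(0,y)=\Phi(y)$ and
\begin{equation}\label{formula}
\varphi(x,y)=x\ln\sum_{j=0}^\infty m_je^{\ell_j(y)/x}\qquad(x>0).
\end{equation}

Since $e^{-N_j^2+rN_j}\leq e^{r^2/4}$ for every $r$, the series $Z(s,\xi)=\sum_jm_je^{\alpha_js+b_j(\xi)}$ converges uniformly on bounded subsets of the complexification of $\R\times X$. Hence $Z$ is entire and can be differentiated term by term. It is positive at real points, and $\varphi(x,y)=x\ln Z(1/x,y/x)$. This proves $(i)$.

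Fix $x>0$ and $y$, and consider the probability weights
\[
\pi_j=\frac{m_je^{\ell_j(y)/x}}{Z(1/x,y/x)}>0.
\]
Differentiating \eqref{formula} and using Jensen's inequality,
\begin{equation}\label{dx}
\partial_x\varphi(x,y)=\sum_j\pi_j\ln\frac{m_j}{\pi_j}\leq\ln\sum_jm_j<0.
\end{equation}
The second derivative of $\ln Z$ at $(1/x,y/x)$ in the direction $(\sigma,\zeta)$ is the variance of the sequence $\alpha_j\sigma+b_j(\zeta)$ with respect to $\pi$. The second derivative of a perspective $xu(q/x)$ in the direction $(a,r)$ is $x^{-1}D^2u(q/x)[r-aq/x,r-aq/x]$. Taking $q=(1,y)$ and $r=(0,k)$, we obtain for $h=(a,k)\in\R\times X$
\begin{equation}\label{hess}
D^2\varphi(x,y)[h,h]=\frac1x\Var_\pi\Big(b_j(k)-\frac ax\,\ell_j(y)\Big)\geq0.
\end{equation}
So $\varphi$ is convex for $x>0$.

If the variance vanishes then the sequence in \eqref{hess} is constant. Comparing $j=0$ with $j=1$ gives $a=0$. Then $b_j(k)=c$ is independent of $j$, and so $\Phi(y'+tk)=\Phi(y')+tc$ for all $y'$ and $t$. Thus either $h=0$ or $\Phi$ is affine on a line.

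Next, for all $x\geq0$, $y\in X$ and $j$,
\begin{equation}\label{bounds}
\ell_j(y)+x\ln m_j\leq\varphi(x,y)\leq\Phi(y).
\end{equation}
The left-hand side is continuous in $(x,y)$, and $\sup_j\ell_j=\Phi$. Hence $\varphi$ is lower semicontinuous at each point $(0,y)$, and $\varphi(x,y)\to\Phi(y)$ as $x\to0+$. With \eqref{dx} this gives $(ii)$.

On $[0,\infty)\times X$, $\varphi$ is the pointwise limit of the convex functions $\varphi(x+t,y)$ as $t\to0+$. It is therefore convex, and so is an extension. The statement in parentheses in $(iii)$ follows from Lemma \ref{boundary}$(iii)$. Finally, if $\Phi\geq0$ then \eqref{bounds} with $j=0$ gives $\varphi+x\geq(1-\ln2)x\geq0$.
\end{proof}

We turn to Theorem \ref{main}, and first produce an extension with no claim of regularity. The use of asymptotic directions to describe a closed convex hull is classical (see \cite{BHU}). Condition \eqref{ray} is what prevents these directions from lowering the boundary values.

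\begin{proposition}\label{exist}
If $\Phi$ satisfies condition $(b)$ of Theorem \ref{main}, then it has an extension.
\end{proposition}

\begin{proof}
The set $E=\{(p,c)\in\partial\om\times\R:\Phi(p)\leq c\}$ is closed and nonempty. Let $E_\infty$ be the cone of all limits of sequences $t_je_j$ with $e_j\in E$, $t_j\to0+$. Let $C=\{v:\bom+[0,\infty)v\subset\bom\}$, which is a convex cone. If $(v,c)\in E_\infty$ then $v\in C$, by Lemma \ref{asym} for the indicator function of $\bom$. Also $\Phi_\infty(v)\leq c$, so that by \eqref{ray}
\begin{equation}\label{add}
(q,a)\in E,\ \ (v,c)\in E_\infty,\ \ q+[0,\infty)v\subset\partial\om\quad\Longrightarrow\quad(q+v,a+c)\in E.
\end{equation}

Let $N$ be the subspace $\{w\in\R^{d+1}:E+\R w=E\}$. We claim that
\begin{equation}\label{pointed}
\text{if finitely many }w_i\in E_\infty\cap N^\perp\text{ have sum zero, then all are zero.}
\end{equation}
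Indeed, write $w_i=(v_i,c_i)$. Both $v_i$ and $-v_i=\sum_{k\neq i}v_k$ belong to $C$. So $\bom$, and hence $\partial\om$, is invariant under translations along $v_i$. By \eqref{add}, $E+sw_i\subset E$ for all $s\geq0$ and all $i$. As $-w_i=\sum_{k\neq i}w_k$, this also holds for $s\leq0$. Thus $w_i\in N\cap N^\perp=\{0\}$.

Let $K$ be the closed convex hull of $E$, and let $e=(p,c)\in K$ with $p\in\partial\om$. We show that $e\in E$. Since $E=N+(E\cap N^\perp)$, Carath\'eodory's theorem gives
\[
e=n+\lim_{j\to\infty}\sum_{i=0}^{d+1}\lambda_{ij}e_{ij},\qquad e_{ij}\in E\cap N^\perp,\quad\lambda_{ij}>0,\quad\sum_i\lambda_{ij}=1,
\]
where $n$ is the orthogonal projection of $e$ onto $N$, and points may be repeated.

The numbers $M_j=\max_i|\lambda_{ij}e_{ij}|$ are bounded. Otherwise, along a subsequence with $M_j\to\infty$, the vectors $\lambda_{ij}e_{ij}/M_j$ would converge to elements of $E_\infty\cap N^\perp$, not all zero, with sum zero. This contradicts \eqref{pointed}.

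We may therefore assume that $\lambda_{ij}\to\lambda_i$ and $\lambda_{ij}e_{ij}\to w_i$ for each $i$. If $\lambda_i>0$ then $(p_i,a_i):=n+w_i/\lambda_i\in E$. If $\lambda_i=0$ then $(v_i,c_i):=w_i\in E_\infty$. Moreover
\begin{equation}\label{decomp}
e=\sum_{\lambda_i>0}\lambda_i(p_i,a_i)+\sum_{\lambda_i=0}(v_i,c_i).
\end{equation}
Choose $\nu\neq0$ with $\nu\cdot(z-p)\geq0$ for all $z\in\bom$. Then $\nu\cdot v\geq0$ for $v\in C$, and by \eqref{decomp}
\[
0=\sum_{\lambda_i>0}\lambda_i\,\nu\cdot(p_i-p)+\sum_{\lambda_i=0}\nu\cdot v_i,
\]
so every term vanishes. The convex set $S=\{z\in\bom:\nu\cdot(z-p)=0\}\subset\partial\om$ thus contains each $p_i$, and $S+[0,\infty)v_i\subset S$ for each $v_i$. Since $\Phi$ is convex on $S$, the first sum in \eqref{decomp} belongs to $E\cap(S\times\R)$. By \eqref{add} we remain in this set on adding the vectors $(v_i,c_i)$ one at a time. Hence $e\in E$.

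The closed convex set $K$ is stable under upward translation, so it is the epigraph of a lower semicontinuous convex $F:\R^d\to[-\infty,\infty]$. We have just shown that $F=\Phi$ on $\partial\om$. In particular $F$ has a finite value, and so is proper \cite[Corollary 7.2.1]{R}. Let $G$ be the extension of $F$ to $[0,\infty)\times\R^d$ given by Theorem \ref{half}, and set
\[
\tilde\varphi(z)=G(\rho(z),z),\qquad z\in\bom.
\]
On $\bom$ the function $\rho$ is continuous, and it is concave, being the infimum of the distances to the supporting hyperplanes. Hence $\tilde\varphi$ is lower semicontinuous, and convex by (F1). It is finite in $\om$ and equals $F=\Phi$ on $\partial\om$.
\end{proof}

To regularize an extension we use the following theorem of Azagra \cite[Theorem 1.1]{A}: \emph{if $U\subset\R^m$ is open and convex, $V:U\to\R$ is convex and $\ep>0$, then there is a real-analytic convex $W:U\to\R$ with $V-\ep\leq W\leq V$.} A constant error does not preserve boundary values, so we show that it can be replaced by any positive concave function.

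\begin{proposition}\label{approx}
Let $\om\subset\R^d$ be nonempty, open and convex, $u:\om\to\R$ convex and $\eta:\om\to(0,\infty)$ concave. Then there is a real-analytic convex $g:\om\to\R$ with $u-\eta\leq g<u$. If $u$ is not affine on any line contained in $\om$, then $g$ can be chosen with $D^2g$ positive definite everywhere.
\end{proposition}

\begin{proof}
\emph{Step 1.} For every convex $f:\om\to\R$ there is a real-analytic convex $G_f$ on $(0,\infty)\times\om$ with
\begin{equation}\label{G}
f(z)-x\leq G_f(x,z)\leq f(z),\qquad-1\leq\partial_xG_f\leq0.
\end{equation}
Indeed, $V(s,q)=sf(q/s)$ is convex on the open convex cone $\{s>0,\ q/s\in\om\}$. Take $W$ as in Azagra's theorem with $\ep=1$, and put $G_f(x,z)=xW(1/x,z/x)$. This function is real-analytic, and convex by (F2). The first part of \eqref{G} holds because $xV(1/x,z/x)=f(z)$, and then $\partial_xG_f\leq0$ by (F3). For $0<x'<x$,
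\[
\partial_xG_f(x,z)\geq\frac{G_f(x,z)-G_f(x',z)}{x-x'}\geq-\frac{x}{x-x'},
\]
and we let $x'\to0$.

\emph{Step 2.} There is a real-analytic concave $\delta$ on $\om$ with $\eta/6\leq\delta\leq\eta/3$. To see this let $L(x,z)=G_{-\eta/3}(x,z)+2x$. By \eqref{G},
\[
x-\eta(z)/3\leq L(x,z)\leq2x-\eta(z)/3,\qquad\partial_xL\geq1.
\]
So $L(\cdot,z)$ has a unique zero $\delta(z)$, which lies in $[\eta(z)/6,\eta(z)/3]$. By the implicit function theorem $\delta$ is real-analytic. It is concave because the set $\{(x,z):0<x\leq\delta(z)\}=\{L\leq0\}$ is convex.

\emph{Step 3.} The function $g_0(z)=G_u(\delta(z),z)$ is real-analytic, is convex by (F1), and satisfies $u-\delta\leq g_0\leq u$. Thus $g=g_0-\delta$ proves the first assertion.

\emph{Step 4.} Suppose that $u$ is not affine on any line in $\om$. Let $B$ be the nonempty convex set of gradients of the affine functions lying below $u$ on $\om$, and let $\bar u$ be the supremum on $\R^d$ of these functions. Then $\bar u=u$ in $\om$, and by separation $\bar u=\infty$ outside $\bom$.

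If $B$ had empty interior, there would exist $v\neq0$ and $c$ with $b\cdot v=c$ for all $b\in B$. For $z\in\om$ we would have $\bar u(z+tv)=u(z)+tc$ for all $t$. The line $z+\R v$ would then lie in $\bom$, hence in $\om$, and $u$ would be affine on it. So $B$ has an interior point $b$. It follows that $u(z)\geq b\cdot z+r|z|-c'$ in $\om$ for some $r>0$, $c'\in\R$, and therefore
\[
u(z)\geq w(z):=b\cdot z+r\sqrt{1+|z|^2}-r-c'.
\]
Note that $D^2w$ is positive definite.

For $x>0$ let $M(x,s,t)=x\ln\frac12(e^{s/x}+e^{t/x})$. This function is real-analytic and convex, with $M_s,M_t>0$ and
\[
\max(s,t)-x\leq M(x,s,t)\leq\max(s,t).
\]
By (F3), $M_x\leq0$. The function $g_1=M(\delta,g_0,w)$ is real-analytic and satisfies $u-2\delta\leq g_1\leq u$. If $J$ is the Jacobian matrix of $(\delta,g_0,w)$ then
\[
D^2g_1=J^T(D^2M)J+M_xD^2\delta+M_sD^2g_0+M_tD^2w\geq M_tD^2w>0.
\]
Hence $g=g_1-\delta$ has all the required properties.
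\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Applying \eqref{asymineq} to an extension, set equal to $\infty$ outside $\bom$, shows that $(a)$ implies $(b)$. Proposition \ref{exist} gives the converse, and clearly $(c)$ implies $(a)$.

Now let $\tilde\varphi$ be any extension. Apply Proposition \ref{approx} with $u=\tilde\varphi|_\om$ and $\eta=\ep\min(1,\rho)$, and set $\varphi=g$ in $\om$, $\varphi=\Phi$ on $\partial\om$. Then $(i)$ holds, and
\[
\tilde\varphi-\ep\rho\leq\varphi\leq\tilde\varphi\quad\text{on }\bom.
\]
As $\rho$ is continuous and vanishes on $\partial\om$, $\varphi$ is lower semicontinuous. Fix $z_0\in\om$. By the same inequalities and Lemma \ref{boundary}$(i)$, $\varphi$ is the pointwise limit on $\bom$ of the convex functions $z\mapsto g((1-t)z+tz_0)$ as $t\to0+$. So $\varphi$ is convex, and $(c)$ holds. Assertion $(ii)$ and the last sentence of the theorem follow from Proposition \ref{approx} and Lemma \ref{boundary}$(iii)$.
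\end{proof}

\begin{proof}[Proof of Corollary \ref{slab}]
Let $\om=(0,1)\times\R^n$ and $\Phi(i,y)=\Phi_i(y)$. The lower semicontinuous envelope of a proper convex function is obtained by taking limits along segments from any interior point of its domain \cite[Theorem 7.5]{R}. So a function $\varphi$ as in the corollary is lower semicontinuous, and is an extension of $\Phi$. Conversely, any extension has the stated limits by Lemma \ref{boundary}$(i)$. It therefore suffices to interpret \eqref{ray}.

The relevant directions are $v=(0,k)$, $k\in\R^n$, and
\[
\Phi_\infty(0,k)=\min\big(\rec\Phi_0(k),\rec\Phi_1(k)\big).
\]
Here $\leq$ follows by taking $p_j=(i,y_0+jk)$ with $y_0\in\dom\Phi_i$, and $t_j=1/j$. For $\geq$, pass to a subsequence that realizes the lower limit and lies in one of the two hyperplanes, and use \eqref{asymineq} and \eqref{rec}. By \eqref{rec} again, \eqref{ray} now says that each $\rec\Phi_i$ is at most $\min(\rec\Phi_0,\rec\Phi_1)$, that is $\rec\Phi_0=\rec\Phi_1$.
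\end{proof}

\begin{remark}\label{earlier}
For bounded $\om$, Bucicovschi and Lebl \cite{BL} extend finite continuous convex boundary data to a continuous convex function, and show that their extension need not be $C^2$. For bounded planar $\om$, lower semicontinuity and convexity on segments are known to characterize the data that agree with their convex envelope (Nie and Seppi \cite[Section 4]{NS}). That envelope may be infinite in $\om$.

Azagra and Stolyarov \cite{AS} prove that $u$ can be approximated strictly from below by real-analytic convex functions, within \emph{every} positive continuous error, if and only if its graph contains no ray. Segments running to $\partial\om$ count as rays. Their theorem already makes a strictly convex extension real-analytic. Proposition \ref{approx} restricts the error instead, and applies to every $u$.

Smoothing a finite maximum by the logarithm of a sum of exponentials is classical; see \cite{CGP} for approximation of convex functions on compact sets in this way. Smooth convex functions on separable Banach spaces were built from countably many affine functions by Azagra and Ferrera \cite{AF}. The weights in \eqref{formula} play the role of the superlinear penalty in the first proof of \cite[Proposition 1]{BH}.
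\end{remark}

\begin{remark}
If $\tilde\varphi$ is Lipschitz with constant $\Lambda$, then Theorem \ref{main}$(i)$ gives $|D\varphi|\leq\Lambda+\ep$. Indeed, for $|v|=1$ and $T=\min(1,\rho(z))$,
\[
T\,D\varphi(z)\cdot v\leq\varphi(z+Tv)-\varphi(z)\leq\tilde\varphi(z+Tv)-\tilde\varphi(z)+\ep T.
\]
The error $\ep\rho$ cannot be improved to $o(\rho)$. Let $\om$ be the unit disc and $\tilde\varphi(z)=|z_1|$, and let $\varphi$ be an extension of the same data with $\varphi-\tilde\varphi=o(\rho)$ as $\rho\to0$. Convexity on the vertical diameter gives $\varphi(0,0)\leq0$. The tangents at the ends of the horizontal diameter give $\varphi(t,0)\geq|t|$. So $\varphi$ is not differentiable at the origin.
\end{remark}

\begin{remark}
In Theorem \ref{half} a single real-analytic extension cannot in general be both nonnegative and nonincreasing in $x$. For $\Phi(y)=\max(y,0)$ on $\R$, such an extension would vanish for $y<0$, and hence for all $x>0$ and all $y$, contradicting Lemma \ref{boundary}$(i)$.
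\end{remark}

We give three examples concerning the hypotheses. They show that \eqref{ray} does not follow from the other conditions in $(b)$, that the criterion $(b)$ is finite-dimensional, and that separability cannot be dropped from Theorem \ref{half}.

\begin{example}
Let $\om=\{(x,y):0<x<1,\ y>(1-x)^{-1}\}$. Put $\Phi=0$ on the curved part of $\partial\om$, and $\Phi(0,y)=y-1$ for $y\geq1$. Then $\Phi$ is continuous, nonnegative and convex on each segment in $\partial\om$. Sequences on the curved part give $\Phi_\infty(0,1)=0$. So \eqref{ray} fails for $p=v=(0,1)$, and there is no extension.
\end{example}

\begin{example}
On $\ell^2$ let $\Phi_0(y)=\sum_j4^{-j}y_j^2$ and $\Phi_1(y)=\Phi_0(y)+\sum_j2^{-j}y_j$. Both recession functions equal $\infty$ away from $0$. An extension to the slab would have a continuous affine minorant, so that $\Phi_0$ and $\Phi_1$ would have affine minorants with a common gradient $b$. This requires both $(2^jb_j)$ and $(2^jb_j-1)$ to belong to $\ell^2$, which is impossible.
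\end{example}

\begin{example}
Let $\Phi$ be the norm of $c_0(\Gamma)$, with $\Gamma$ uncountable, and suppose that $\varphi$ is a real-analytic extension to the half-space. Let $P_k$, $k\geq1$, be the homogeneous terms of the Taylor series of $\varphi(1,\cdot)$ at $0$. We argue as in \cite{AG}. For finitely many $\theta_\gamma\in\mathbb C$ of modulus one, the average of the complexified $P_k(\sum\theta_\gamma\omega_\gamma e_\gamma)$ over independent $k$th roots of unity $\omega_\gamma$ is $\sum\theta_\gamma^kP_k(e_\gamma)$. Hence $\sum_\gamma|P_k(e_\gamma)|<\infty$ for each $k$, and so some $\gamma$ has $P_k(e_\gamma)=0$ for all $k\geq1$. By analyticity $\varphi(1,te_\gamma)$ is constant for $t\in\R$. By Lemma \ref{asym} so is $\Phi(te_\gamma)=|t|$, a contradiction.
\end{example}

\section{Polyconvexity conditions}\label{poly}

We now apply Theorem \ref{half} to 3D nonlinear elasticity. Let $M^{3\times3}$ be the space of real $3\times3$ matrices, with the Euclidean inner product. A polyconvex free-energy density \cite{B} has the form
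\begin{equation}\label{psi}
\psi(A)=g(A,\cof A,\det A),\qquad\det A>0,
\end{equation}
with $g=g(A,H,\delta)$ convex on $M^{3\times3}\times M^{3\times3}\times[0,\infty)$. The density is frame-indifferent and isotropic if
\begin{equation}\label{inv}
g(RAQ,RHQ,\delta)=g(A,H,\delta)\quad\text{for all }R,Q\in SO(3),
\end{equation}
and one usually requires that
\begin{equation}\label{blow}
\psi(A)\to\infty\quad\text{as }\det A\to0+.
\end{equation}
Ball and Horner \cite[Section 3]{BH} show by an example that these conditions allow $g(\cdot,\cdot,0)$ to take finite values, and prove that it cannot be finite on a nonempty open set. We show that, for nonnegative $g$, this is the only restriction.

\begin{theorem}
Let $\Phi:M^{3\times3}\times M^{3\times3}\to[0,\infty]$ be proper, lower semicontinuous and convex, with $\Phi(RAQ,RHQ)=\Phi(A,H)$ for all $R,Q\in SO(3)$. Then $\Phi$ has an extension $g$ for which \eqref{psi} satisfies \eqref{blow} if and only if $\dom\Phi$ has empty interior. In that case $g$ can be chosen to be nonnegative, to satisfy \eqref{inv}, and to be real-analytic for $\delta>0$.
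\end{theorem}

\begin{proof}
The necessity is essentially the argument in \cite{BH}. The four diagonal matrices in $SO(3)$ have sum zero. So if the invariant convex set $\dom\Phi$ has an interior point, then $(0,0)$ is one, and $\Phi$ is continuous there. By Lemma \ref{boundary}$(ii)$, $\psi(t\mathbf 1)\to\Phi(0,0)<\infty$ as $t\to0+$, for any extension.

Suppose that $\dom\Phi$ has empty interior. Then it lies in a hyperplane $\{B\cdot A+C\cdot H=c\}$ with $(B,C)\neq0$, and for $(A,H)\in\dom\Phi$
\[
B\cdot(RAQ)+C\cdot(RHQ)=c\quad\text{for all }R,Q\in SO(3).
\]
Summing over the diagonal rotations $R$ gives $c=0$. The products of the diagonal rotations with the cyclic permutation matrices span $M^{3\times3}$, so the identity holds for all matrices $R,Q$. Taking $R=e_i\otimes e_k$, $Q=e_l\otimes e_j$ gives $B_{ij}A_{kl}+C_{ij}H_{kl}=0$. Hence there is $(\lambda,\mu)\neq(0,0)$ such that
\begin{equation}\label{sub}
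\lambda A+\mu H=0\quad\text{for all }(A,H)\in\dom\Phi.
\end{equation}

Let $g_0$ be the nonnegative extension provided by Theorem \ref{half}, and define
\[
g(A,H,\delta)=\int_{SO(3)}\int_{SO(3)}g_0(RAQ,RHQ,\delta)\,dR\,dQ+\frac{|\lambda A+\mu H|^4}{\delta^3},
\]
using normalized Haar measure. For $\delta=0$ the last term is understood to be $0$ if $\lambda A+\mu H=0$ and $\infty$ otherwise. That term is then lower semicontinuous and convex \cite[Example 1]{BH}. The integral is convex, lower semicontinuous by Fatou's lemma, and equal to $\Phi$ for $\delta=0$. It is real-analytic for $\delta>0$, because bounds of the form $|D^kg_0|\leq\kappa^{k+1}k!$ hold on compact sets and are preserved by the averaging. By \eqref{sub}, $g$ is thus a nonnegative real-analytic extension of $\Phi$, and it satisfies \eqref{inv}.

If $\det A=\delta>0$, write $A=R\diag(\sigma_i)Q$ with $R,Q\in SO(3)$ and $\sigma_1\geq\sigma_2\geq\sigma_3>0$. Then $\cof A=R\diag(\delta/\sigma_i)Q$ and $\sigma_3\leq\delta^{1/3}\leq\sigma_1$. Hence
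\[
|\lambda A+\mu\cof A|\geq\max_i\Big|\lambda\sigma_i+\frac{\mu\delta}{\sigma_i}\Big|\geq
\begin{cases}|\mu|\delta^{2/3}&\text{if }\lambda=0,\\ |\lambda|\delta^{1/3}-|\mu|\delta^{2/3}&\text{if }\lambda\neq0.\end{cases}
\]
In either case this is at least $c_0\delta^{2/3}$ for all small $\delta$, with $c_0>0$ independent of $A$. Therefore $\psi(A)\geq c_0^4\delta^{-1/3}$ for small $\delta$, and \eqref{blow} holds.
\end{proof}

\begin{thebibliography}{11}

\bibitem{AG} R.~M. Aron and J.~Globevnik. Analytic functions on $c_0$. \emph{Rev. Mat. Univ. Complut. Madrid}, 2 (suppl.):27--33, 1989.

\bibitem{A} D.~Azagra. Global and fine approximation of convex functions. \emph{Proc. Lond. Math. Soc.}, 107:799--824, 2013. arXiv:1201.4760.

\bibitem{AF} D.~Azagra and J.~Ferrera. Every closed convex set is the set of minimizers of some $C^\infty$-smooth convex function. \emph{Proc. Amer. Math. Soc.}, 130:3687--3692, 2002.

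\bibitem{AS} D.~Azagra and D.~Stolyarov. Inner and outer smooth approximation of convex hypersurfaces. When is it possible? \emph{Nonlinear Anal.}, 230:113225, 2023.

\bibitem{B} J.~M. Ball. Convexity conditions and existence theorems in nonlinear elasticity. \emph{Arch. Ration. Mech. Anal.}, 63:337--403, 1977.

\bibitem{BH} J.~M. Ball and C.~L. Horner. Extension of convex functions from a hyperplane to a half-space. arXiv:2311.02671, 2023.

\bibitem{BHU} J.~Benoist and J.-B. Hiriart-Urruty. What is the subdifferential of the closed convex hull of a function? \emph{SIAM J. Math. Anal.}, 27:1661--1679, 1996.

\bibitem{BL} O.~Bucicovschi and J.~Lebl. On the continuity and regularity of convex extensions. \emph{J. Convex Anal.}, 20:1113--1126, 2013.

\bibitem{CGP} G.~C. Calafiore, S.~Gaubert and C.~Possieri. Log-sum-exp neural networks and posynomial models for convex and log-log-convex data. arXiv:1806.07850, 2018.

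\bibitem{NS} X.~Nie and A.~Seppi. Regular domains and surfaces of constant Gaussian curvature in three-dimensional affine space. arXiv:1903.08139, 2019.

\bibitem{R} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\end{thebibliography}
\end{document}
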